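\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Qbar}{\overline{\mathbb Q}_p}
\newcommand{\bL}{\mathbb L}
\newcommand{\bM}{\mathbb M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
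\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Finiteness over all finite extensions]{Finiteness of logarithmic crystalline representations over all finite extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a $p$-adic local field and let $(X,S)$ be a smooth proper scheme over $\cO_K$ with a relative simple normal crossings divisor. Fix $r\geq1$ and a finite extension $E/\Qp$. We prove that only finitely many semisimple representations $\pi_1((X\setminus S)_{\bar K})\to\GL_r(E)$ occur in log crystalline local systems, even when the field of definition of the local system ranges over all finite extensions of $K$. This establishes the finiteness part of a conjecture of Krishnamoorthy--Yang--Zuo. We disprove the other part of their conjecture, and show that for curves of any fixed genus $g\geq3$ no bound is independent of the residue field. The proofs use the finiteness theorem for $F$-isocrystals, $p$-adic dynamics, and totally degenerate stable curves.
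\end{abstract}
\maketitle

\section{Introduction}
We begin by fixing notation.

\begin{setup}\label{setup}
Let $p$ be any prime and let $r\geq 1$. Let $K/\Qp$ be a finite extension with residue field $k=\mathbb F_q$, $q=p^f$. Finite extensions of $\Qp$ are always taken inside $\bar K=\Qbar$. Let $X/\cO_K$ be smooth and proper with geometrically connected fibers, let $S\subset X$ be a relative simple normal crossings divisor, and put $U=X\setminus S$ and $\bar\Gamma=\pi_1(U_{\bar K})$. Representations are continuous. An element $w\in G_K=\mathrm{Gal}(\bar K/K)$ acts on isomorphism classes of representations of $\bar\Gamma$ by pullback along $1\times\Spec(w)$. We write $w^*$ for this action, which does not touch the coefficients.

A semisimple $\Qbar$-representation of $\bar\Gamma$ is \emph{of crystalline origin} if each of its irreducible constituents is a subquotient of $\bL|_{U_{\bar K}}\otimes\Qbar$, for some finite extension $L/K$ and some log crystalline $\Qp$-local system $\bL$ on $U_L$. No bound is imposed on $L$, on the rank of $\bL$, or on its Hodge--Tate weights.
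\end{setup}

\begin{thm}\label{main}
In Setup \ref{setup}, let $E/\Qp$ be a finite extension. Then the set
\[
\left\{\rho\colon\bar\Gamma\to\GL_r(\cO_E)\ \middle|\ \rho\otimes\Qbar\text{ is semisimple and of crystalline origin}\right\}\big/\cong
\]
is finite. If $X$ is a curve of genus $g$, the number of isomorphism classes of the representations $\rho\otimes E$ is bounded in terms of $g$, $\deg S$, $r$, $E$ and $q$.
\end{thm}

Statements of this kind are $p$-adic analogs of Deligne's finiteness theorem \cite{Del87}. The earlier ones concern geometrically absolutely irreducible local systems over \emph{one} field $K$. Krishnamoorthy--Yang--Zuo \cite{KYZ1,KYZ2} treat unramified $K$ and $E$, with weights in an interval of length at most $p-1$. Liu--Yang \cite[Theorem 1.2]{LY26} recently removed the restrictions on ramification and weights. In \cite[Conjecture 5.3(2)]{KYZ1} it is conjectured that finiteness persists when the base field ranges over all finite unramified extensions of $K$. Theorem \ref{main} proves this, and also allows ramified extensions and subquotients. (The conjecture has to be read up to geometric isomorphism and for geometrically semisimple local systems; see Remark \ref{sharp}.) Litt \cite{Lit21} proved the corresponding statement over finitely generated fields.

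We deduce Theorem \ref{main} from a result in which the coefficient field varies as well. For representations $\rho,\rho'$ of a profinite group in $\GL_r(\Qbar)$, let $d(\rho,\rho')\leq1$ be the supremum, over all group elements $\gamma$, of the absolute values of the coefficients of $\det(t-\rho(\gamma))-\det(t-\rho'(\gamma))$.

\begin{thm}\label{discrete}
In Setup \ref{setup}, let $\cR_r$ be the set of isomorphism classes of semisimple representations $\bar\Gamma\to\GL_r(\Qbar)$ of crystalline origin.
\begin{enumerate}
\item The group $G_K$ acts on $\cR_r$ with finite orbits, and its inertia subgroup acts trivially. Every positive power of Frobenius has only finitely many fixed points.
\item For every $\rho_0\colon\bar\Gamma\to\GL_r(\Qbar)$ and every $c<1$, the set $\{\rho\in\cR_r\mid d(\rho,\rho_0)\leq c\}$ is finite.
\end{enumerate}
\end{thm}

One would like to remove $q$ from the bound in Theorem \ref{main}. This is suggested by \cite[Conjecture 5.3(1)]{KYZ1}, which predicts that crystalline local systems that are isomorphic modulo $p$ are isomorphic. Both statements are false.

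\begin{thm}\label{nonuniform}
Let $p$ be a prime, $g\geq3$ and $n,N\geq1$. There are a finite unramified extension $K/\Qp$, a smooth projective curve $X/\cO_K$ of genus $g$, and crystalline representations $\rho_1,\dots,\rho_N\colon\pi_1(X_K)\to\SL_2(\Z_p)$ such that
\begin{enumerate}
\item the $\rho_j$ have the same reduction modulo $p^n$, and it maps $\pi_1(X_{\bar K})$ onto $\SL_2(\Z/p^n)$;
\item the restrictions of the $\rho_j\otimes\Qp$ to $\pi_1(X_{\bar K})$ are absolutely irreducible and pairwise non-isomorphic.
\end{enumerate}
\end{thm}

These examples have Hodge--Tate weight $0$; we do not know whether such examples exist in genus $2$. Finally, Theorem \ref{bad} shows that finiteness fails for every projective hyperbolic curve without potentially good reduction. It fails for all projective hyperbolic curves if ``crystalline'' is weakened to ``de Rham''.

Two ideas in the proof of Theorem \ref{discrete} are borrowed. Liu--Yang \cite{LY26} use the comparison theorem in degree zero, together with determinants of subobjects, to relate a local system to its isocrystal; a similar determinant argument appears in \cite[\S1]{AE19}. The idea of bounding periods by $p$-adic dynamics on deformation rings is due to Litt \cite{Lit21}, who also suggested combining it with Deligne's finiteness theorem over finite fields. The link between the two is Lemma \ref{Delta}, which matches the Galois action on representations with Frobenius pullback of isocrystals.

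\section{Preliminaries}
We keep Setup \ref{setup}. For a finite extension $L/K$, let $k_L$ be its residue field and $L_0=W(k_L)[1/p]$.

Let $\cM_L$ be the category of convergent log isocrystals over $L$ on $(X,S)_{k_L}$ with nilpotent residues. By \cite[Theorem 6.4.5]{Ked07}, it is equivalent to the category of overconvergent isocrystals on $U_{k_L}$ with unipotent monodromy along $S$. Evaluating on the lift and applying GAGA identifies $\cM_L$ with the category of logarithmic flat connections on $(X,S)_L$ that have nilpotent residues and convergent Taylor series. Deligne's canonical extension is exact and fully faithful, and convergence passes to subbundles and quotients. We may therefore regard $\cM_L$ as a full subcategory of the flat connections on $U_L$, stable under subquotients, tensor products and duals.

Put $\cM=\varinjlim_L\cM_L$, a category of connections on $U_{\bar K}$. The $q$-power Frobenius $F$ of $(X,S)_k$, extended linearly to each $k_L$, induces an exact $\bar K$-linear tensor functor $F^*\colon\cM\to\cM$. Set
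\[
\cP_{r,m}=\{V\in\cM\mid V\text{ is simple of rank }r\text{ and }F^{m*}V\cong V\}/\cong\qquad(m\geq1).
\]
This set depends only on the special fiber $(X,S)_k$.

\begin{thm}[Abe, Abe--Esnault]\label{AE}
Each set $\cP_{r,m}$ is finite.
\end{thm}

Indeed, an isomorphism $F^{m*}V\cong V$ makes $V$ an irreducible tame overconvergent $F$-isocrystal on $U_{\mathbb F_{q^m}}$ with $\Qbar$-coefficients. Up to twist by constant objects of rank one, there are finitely many of these in each rank, by \cite[Corollary 4.3]{AE19}, which rests on \cite{Abe18}. A constant twist does not change $V$.

\begin{lem}\label{torsion}
Let $V\in\cM$ satisfy $F^{m*}V\cong V$ for some $m\geq1$, and let $V'\subset V$ be a simple subobject. Then $V'$ is fixed by a positive power of $F^*$, and a positive tensor power of $\det V'$ is trivial.
\end{lem}
\begin{proof}
The functor $F^{m*}$ is exact and preserves ranks. It takes a composition series of $V$ to a filtration of $F^{m*}V\cong V$ of the same length with nonzero quotients, hence to a composition series. So it permutes the classes of the constituents of $V$, and $F^{m'*}V'\cong V'$ for some $m'\geq1$. Then $\det V'$ lies in $\cP_{1,m'}$, which is a finite group under $\otimes$.
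\end{proof}

We next recall the $p$-adic Riemann--Hilbert functor \cite[Theorem 3.9]{LZ17}, \cite[Theorem 1.1]{DLLZ23}. A $\Qp$-local system on $U_L$ is de Rham if and only if its stalk at one closed point is de Rham. There is an exact tensor functor $D_{\dR}$ from de Rham local systems to regular flat connections on $U_L$. It commutes with finite extension of $L$ and restricts to Fontaine's functor at closed points. Moreover $\dim_{\Qp}H^0(U_{\bar K},\bM)=\dim_LH^0_{\dR}(U_L,D_{\dR}(\bM))$.

If $\bM$ is a de Rham $E$-local system on $U_L$, put
\[
D(\bM)=D_{\dR}(\bM)\otimes_{E\otimes_{\Qp}L}\bar K,
\]
where $E\otimes_{\Qp}L\to\bar K$ is multiplication. This connection on $U_{\bar K}$ does not change when $E$ or $L$ is enlarged. Write $B$ for the field $B_{\dR}$, which contains $\bar K$. For $x\in U(L)$, Fontaine's comparison gives a natural isomorphism
\[
\iota_x\colon\bM_{\bar x}\otimes_EB\xrightarrow{\ \sim\ }D(\bM)_x\otimes_{\bar K}B,
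\]
compatible with duals and with tensor products over $E$.

\begin{lem}\label{fixed}
The map $\iota_x$ carries $\bM_{\bar x}^{\bar\Gamma}\otimes_EB$ onto $H^0_{\dR}(U_{\bar K},D(\bM))\otimes_{\bar K}B$.
\end{lem}
\begin{proof}
Let $\bM^0\subset\bM$ be the sub local system with stalk $\bM_{\bar x}^{\bar\Gamma}$. It is pulled back from a de Rham representation of $G_L$, so $D_{\dR}(\bM^0)$ is a trivial subconnection of $D_{\dR}(\bM)$. Its rank equals $\dim_LH^0_{\dR}(U_L,D_{\dR}(\bM))$, so it contains all horizontal sections. Passing to a direct summand over $\bar K$, we see that $D(\bM^0)$ is the largest trivial subconnection of $D(\bM)$. The lemma follows from the naturality of $\iota_x$.
\end{proof}

A $\Qp$-local system $\bL$ on $U_L$ is \emph{log crystalline} if it is associated, in the sense of Faltings \cite{Fal89}, with a locally free log $F$-isocrystal on $(X,S)_{k_L}$. See \cite{Ino25} and the summary in \cite[\S\S2--3]{LY26}. This includes the local systems attached to logarithmic Fontaine--Faltings modules. We use only the following consequence of the definition; its last clause comes from restricting the association to a point.

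\begin{itemize}
\item[$(*)$] $\bL$ is de Rham. There are a convergent log $F$-isocrystal $(\cE,\varphi)$ over $L_0$ on $(X,S)_{k_L}$ with nilpotent residues, and an isomorphism $\cE\otimes_{L_0}L\cong D_{\dR}(\bL)$. For every finite $L'/L$ and $x\in U(\cO_{L'})$, the representation $x^*\bL$ is crystalline and this isomorphism identifies the $\varphi$-module $x^*\cE$ with $D_{\cris}(x^*\bL)\subset D_{\dR}(x^*\bL)$.
\end{itemize}

Here $\varphi$ refers to the absolute $p$-power Frobenius. Property $(*)$ is preserved by direct sums and by enlarging $L$. An $E$-local system is said to satisfy $(*)$ if the underlying $\Qp$-local system does.

\begin{lem}\label{sub}
Suppose that $U(\cO_L)\neq\emptyset$ and that $\bL$ satisfies $(*)$. Then every subquotient of $\bL$ satisfies $(*)$, and every endomorphism of $\bL$ induces an endomorphism of $(\cE,\varphi)$.
\end{lem}
\begin{proof}
Fix $x\in U(\cO_L)$. The fiber at $x$ identifies the convergent log isocrystals over $L_0$ with nilpotent residues with the representations of an affine group scheme $G$ over $L_0$. It identifies $\cM_L$ with the representations of $G\otimes_{L_0}L$.

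Let $\bL'\subset\bL$. The subspace $D_{\cris}(x^*\bL')\subset x^*\cE$ becomes $x^*D_{\dR}(\bL')$ after tensoring with $L$, so it is $G$-stable. It defines $\cE'\subset\cE$ with $\cE'\otimes L=D_{\dR}(\bL')$. The map induced by $\varphi$ from the Frobenius pullback of $\cE'$ to $\cE/\cE'$ vanishes at $x$, hence vanishes. At any integral point $y$ we have
\[
y^*\cE'=y^*\cE\cap D_{\dR}(y^*\bL')=D_{\cris}(y^*\bL').
\]
Thus $\bL'$ satisfies $(*)$. By exactness so does $\bL/\bL'$, with $\cE/\cE'$. For an endomorphism, apply this to its graph in $\bL\oplus\bL$.
\end{proof}

Say that $w\in G_K$ has \emph{degree} $m$ if it acts on $\bar k$ by $a\mapsto a^{q^m}$. The inertia subgroup consists of the elements of degree $0$.

\begin{lem}\label{frob}
Suppose that $L/K$ is Galois and $U(\cO_L)\neq\emptyset$. Let $\bL$ be an $E$-local system on $U_L$ satisfying $(*)$, and let $w\in G_K$ have degree $m\geq0$. Then $w^*\bL$ satisfies $(*)$, and $F^{m*}D(w^*\bL)\cong D(\bL)$ in $\cM$.
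\end{lem}
\begin{proof}
By Lemma \ref{sub}, $E$ acts on $(\cE,\varphi)$, and $D(\bL)=\cE\otimes_{E\otimes L_0}\bar K$. Transport of structure along the automorphism $1\times\Spec(w)$ of $(X,S)_{\cO_L}$ shows that $w^*\bL$ satisfies $(*)$. Its $F$-isocrystal $w^*\cE$ is the pullback of $\cE$, with its $E$-action, along the induced automorphism of $(X,S)_{k_L}$. The composite of this automorphism with $F^m$ is the absolute $q^m$-power Frobenius of $(X,S)_{k_L}$. Hence $\varphi^{fm}$ is an isomorphism $F^{m*}w^*\cE\to\cE$ of isocrystals over $L_0$ that commutes with $E$. Tensor it with $\bar K$ over $E\otimes L_0$.
\end{proof}

The last lemma of this section is a variant of the period bound in \cite[\S4]{Lit21}. We give a direct proof.

\begin{lem}\label{period}
Let $H$ be a topologically finitely generated profinite group, let $\rho_0\colon H\to\GL_r(\Qbar)$, and let $c<1$. There is an integer $m\geq1$ with the following property. If $\alpha\in\Aut(H)$, and $\rho$ is a semisimple representation with $d(\rho,\rho_0)\leq c$ whose class has finite orbit under $\alpha$, then $\rho\circ\alpha^m\cong\rho$.
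\end{lem}
\begin{proof}
Conjugate $\rho_0$ into $\GL_r(\cO_E)$ for some finite $E/\Qp$, with uniformizer $\varpi$ and residue field $\mathbb F$. Let $\bar\rho$ be its reduction. The set $\Hom(H,\GL_r(\mathbb F))$ is finite, so $\bar\rho\circ\alpha^{m_0}=\bar\rho$ for some $m_0\geq1$ independent of $\alpha$.

By \cite[\S3.1]{Che14}, the pseudorepresentation (determinant) of $\bar\rho$ has a universal deformation ring $(R,\fm)$. This is a complete Noetherian local $W(\mathbb F)$-algebra with residue field $\mathbb F$, topologically generated by the coefficients of the universal characteristic polynomials. The automorphism $\alpha^{m_0}$ acts on $R$. Each $\rho$ with $d(\rho,\rho_0)\leq c$ gives a $W(\mathbb F)$-algebra map $x_\rho\colon R\to\cO_{\mathbb C_p}$, which determines $\rho$ if $\rho$ is semisimple. We have $|x_\rho(a)-x_{\rho_0}(a)|\leq c$ on generators, hence for all $a\in R$. So $x_\rho$ lies in the set $Z$ of continuous $W(\mathbb F)$-algebra maps $x\colon R\to\cO_{\mathbb C_p}$ with
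\[
|x(a)|\leq c':=\max(c,|\varpi|)\qquad\text{for all }a\in\fm.
\]
Choose $\nu$ with $\epsilon:=(c')^{\nu-1}<|p|$, and put $m=m_0\cdot\#\Aut(R/\fm^\nu)$. Then $\alpha^m$ acts trivially on $R/\fm^\nu$. It suffices to prove that if a $W(\mathbb F)$-automorphism $\beta$ of $R$ is trivial modulo $\fm^\nu$, then every $\beta$-periodic point of $Z$ is fixed.

Embed $Z$ in $\mathbb C_p^s$, with the maximum norm, using generators $t_1,\dots,t_s$ of $\fm$. Every $a\in R$ is a power series in the $t_i$ over $W(\mathbb F)$, so $|x(a)-y(a)|\leq\|x-y\|$ for $x,y\in Z$. An element $a\in\fm^\nu$ is a sum of products of $\nu$ elements of $\fm$, so it satisfies $|x(a)-y(a)|\leq\epsilon\|x-y\|$. Taking $a=\beta(t_i)-t_i$ gives
\[
\|(\beta x-x)-(\beta y-y)\|\leq\epsilon\|x-y\|.
\]
Put $u_j=\beta^{j+1}x-\beta^jx$. Then $\|u_{j+1}-u_j\|\leq\epsilon\|u_j\|$, and by induction $\|u_j-u_0\|\leq\epsilon\|u_0\|$. Suppose $\beta^\ell x=x$ for a prime $\ell$. Then $u_0+\dots+u_{\ell-1}=0$, so $|\ell|\,\|u_0\|\leq\epsilon\|u_0\|$. Since $|\ell|\geq|p|>\epsilon$, we get $\beta x=x$. The same argument applies to all powers of $\beta$, so we may remove the prime factors of any period one at a time.
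\end{proof}

\section{The Proof}
For irreducible representations, the argument is summarized by the following diagram. The set at its upper right is finite by Theorem \ref{AE}, and hence so is the set at its upper left.
\[
\xymatrix@C=2.2cm{
\cI_r(\rho_0,c)\ \ar@{^(->}[r]^-{\text{Lemma \ref{period}}} & \cI_{r,m}\ \ar@{^(->}[r]\ar@{^(->}[d] & \cP_{r,m}\ar@{^(->}[d]\\
& \cI_r\ \ar@{^(->}[r]^-{\Delta}_-{\text{Lemma \ref{Delta}}} & \bigcup_{m'\geq1}\cP_{r,m'}
}
\]
The terms are as follows.
\begin{itemize}
\item $\cI_r\subset\cR_r$ is the subset of irreducible representations.
\item $\cI_r(\rho_0,c)$ is the set of $\rho\in\cI_r$ with $d(\rho,\rho_0)\leq c$.
\item $\cI_{r,m}$ is the set of $\rho\in\cI_r$ fixed by an element of $G_K$ of degree $m$. The integer $m$ is the one given by Lemma \ref{period}.
\end{itemize}
It remains to construct $\Delta$.

\begin{lem}\label{Delta}
The group $G_K$ acts on $\cI_r$ with finite orbits. There is an injection $\Delta\colon\cI_r\to\bigcup_{m'}\cP_{r,m'}$ such that
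\[
F^{m*}\Delta(w^*\rho)\cong\Delta(\rho)
\]
for every $\rho\in\cI_r$ and every $w\in G_K$ of degree $m\geq0$.
\end{lem}
\begin{proof}
By transport of structure, $G_K$ preserves $\cI_r$. Let $\rho\in\cI_r$ occur in a log crystalline local system $\bL_1$ on $U_L$. The group $G_L$ permutes the finitely many classes of geometric constituents of $\bL_1\otimes\Qbar$. Their stabilizers are closed and of finite index, hence open. In particular the orbit of $\rho$ is finite.

By a \emph{model} of $\rho$ we mean an $E$-local system $\bL$ on $U_L$ satisfying $(*)$, with $L/K$ Galois and $U(\cO_L)\neq\emptyset$, such that $\bL|_{U_{\bar K}}\otimes_E\Qbar\cong\rho^{\oplus n}$ for some $n\geq1$. To see that models exist, choose $E$ so that the geometric constituents of $\bL_1\otimes E$ are absolutely irreducible. Enlarge $L$ so that it is Galois, $U(\cO_L)\neq\emptyset$, and $G_L$ fixes each of these constituents. Take an irreducible subquotient $\bL$ of $\bL_1\otimes E$ on $U_L$ in which $\rho$ occurs. By Clifford's theorem it is geometrically semisimple and isotypic. By Lemma \ref{sub} it satisfies $(*)$.

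\medskip
\noindent\emph{Claim.} If $\bL$ is a model of $\rho$, then $D(\bL)\cong V^{\oplus n}$ with $V\in\bigcup_{m'}\cP_{r,m'}$.
\medskip

Fix $x\in U(L)$. Lemma \ref{fixed}, applied to $\mathcal End_E(\bL)$, gives an isomorphism of algebras $\End(D(\bL))\otimes_{\bar K}B\cong M_n(B)$. Hence $\End(D(\bL))\cong M_n(\bar K)$, and $D(\bL)\cong V^{\oplus n}$ for some $V\in\cM$ of rank $r$.

Let $V'\subset V\subset D(\bL)$ be a simple subobject, of rank $s\leq r$. Lemma \ref{frob}, applied to an element of $G_L$ of positive degree, shows that $D(\bL)$ is fixed by a positive power of $F^*$. By Lemma \ref{torsion}, so is $V'$, and $(\det V')^{\otimes a}$ is trivial for some $a\geq1$. Thus the line bundle $(\det V')^{\otimes a}\subset D((\wedge^s\bL)^{\otimes a})$ is spanned by a horizontal section. Put
\[
M=\iota_x^{-1}(V'_x\otimes B)\subset\bL_{\bar x}\otimes_EB.
\]
By Lemma \ref{fixed}, $\bar\Gamma$ fixes the line $(\wedge^sM)^{\otimes a}$. It therefore stabilizes the line $\wedge^sM$, and hence the subspace $M$. So $M$ is a nonzero subrepresentation of $(\rho\otimes B)^{\oplus n}$. Since $\rho\otimes B$ is irreducible, $s\geq r$. Thus $V'=V$, which proves the claim.

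Let $\bL,\bL'$ be models of $\rho,\rho'\in\cI_r$. After enlarging the fields, we may assume that they have the same $E$ and $L$. Lemma \ref{fixed} gives
\[
\dim_{\bar K}\Hom(D(\bL),D(\bL'))=\dim_E\Hom_{\bar\Gamma}(\bL_{\bar x},\bL'_{\bar x}).
\]
So the simple objects attached to $\bL$ and $\bL'$ are isomorphic if and only if $\rho\cong\rho'$. Therefore $\Delta(\rho):=V$ is independent of the model, and $\Delta$ is injective. Finally, $w^*\bL$ is a model of $w^*\rho$, so the formula follows from Lemma \ref{frob}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{discrete}]
The orbits are finite by Lemma \ref{Delta}. If $w$ has degree $0$ and $\rho\in\cI_s$, then $\Delta(w^*\rho)\cong\Delta(\rho)$, so $w^*\rho\cong\rho$. Thus inertia acts trivially on each $\cI_s$, and hence on $\cR_r$.

Now let $w$ have degree $1$. If $w^m$ fixes $\rho\in\cR_r$, then $w^{m\cdot r!}$ fixes each irreducible constituent of $\rho$. By Lemma \ref{Delta}, these constituents lie in
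\begin{equation}\label{constituents}
\bigcup_{s\leq r}\Delta^{-1}(\cP_{s,m\cdot r!}).
\end{equation}
This set is finite by Theorem \ref{AE}, which proves (1).

The action of $w$ on representations is induced by an automorphism $\alpha$ of $\bar\Gamma$, and $\bar\Gamma$ is topologically finitely generated. By Lemma \ref{period}, a single power $w^m$ fixes all $\rho\in\cR_r$ with $d(\rho,\rho_0)\leq c$. So (2) follows from (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varpi$ be a uniformizer of $E$. There are finitely many homomorphisms $\bar\Gamma\to\GL_r(\cO_E/\varpi)$, and two lifts of the same one to $\cO_E$ are at distance at most $|\varpi|$. By Theorem \ref{discrete}(2) there are finitely many classes $\rho\otimes\Qbar$, hence finitely many classes $\rho\otimes E$.

Each of these contains finitely many stable lattices up to isomorphism, by the usual Jordan--Zassenhaus argument. Namely, $\Lambda=\cO_E[\rho(\bar\Gamma)]$ is an order in a semisimple $E$-algebra. Choose a maximal order $\Lambda'\supset\Lambda$ and $a\geq0$ with $p^a\Lambda'\subset\Lambda$. All full $\Lambda'$-lattices in $E^r$ are isomorphic \cite[\S18]{Rei75}, and a $\Lambda$-lattice $T$ lies between $p^a\Lambda'T$ and $\Lambda'T$.

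Suppose that $X$ is a curve. The profinite group $\bar\Gamma$ depends only on $g$ and $\deg S$. Hence one integer $m$, depending only on $g,\deg S,r,E$, works in Lemma \ref{period} for all of the finitely many balls just used. The size of the set \eqref{constituents} is then bounded in terms of $m$, $r$ and $(X,S)_k$. Over $\mathbb F_q$ there are only finitely many such pairs with given $g$ and $\deg S$.
\end{proof}

\begin{rmk}\label{sharp}
Semisimplicity is needed in Theorem \ref{main}. On $\mathbb P^1\setminus\{0,1,\infty\}$, the Kummer classes of the units $z(1-z)^a$, $a\in\Z$, give geometrically distinct log crystalline extensions of $\Qp$ by $\Qp(1)$. Next, let $X$ be an elliptic curve with ordinary reduction. The infinitely many characters of $p$-power order of $\pi_1(X_{\bar k})$ are of crystalline origin, and each is at distance less than $1$ from the trivial character. So $E$ cannot be replaced by $\Qbar$ in Theorem \ref{main}, and Theorem \ref{discrete}(2) fails for the open ball of radius $1$. The characters $\pi_1(X_{\bar k})\to\Z_p^\times$ show that $L$ cannot be allowed to be the maximal unramified extension of $K$; compare \cite[\S4]{KYZ1}.
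\end{rmk}

\section{There is no uniform upper bound}
To prove Theorem \ref{nonuniform}, we show that automorphisms of a free group can be approximated by the Frobenius elements of curves. We then construct an automorphism which fixes many representations, in a way that survives perturbation.

Let $\Sigma$ be the free group on $x_1,\dots,x_g$, with $g\geq3$, and let $\kappa\colon\Sigma\to Q$ be a surjection onto a finite group. Let $\Pi$ be the quotient of $\widehat\Sigma$ that is an extension of $Q$ by the pro-$p$ completion of $\ker\kappa$. Let $A$ be the profinite group of automorphisms $\alpha$ of $\Pi$ with $\kappa\alpha=\kappa$. Let $A_0\subset A$ be the closure of the subgroup of those that come from automorphisms of $\Sigma$.

The next lemma is a nonabelian relative of the computation of the $p$-adic monodromy of ordinary curves (see \cite{AP08}). Its proof follows the familiar description of $\Aut(\Sigma)$ by marked graphs.

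\begin{lem}\label{monodromy}
Let $\Omega\subset A$ be an open set that meets $A_0$. There are a smooth projective geometrically connected curve $C$ of genus $g$ over a finite field $k$ of characteristic $p$, an element $\alpha\in\Omega$, and a homomorphism $\pi_1(C)\to\Pi\rtimes_\alpha\widehat\Z$ that maps $\pi_1(C_{\bar k})$ onto $\Pi$.
\end{lem}
\begin{proof}
\emph{Step 1: a moduli stack.} Call a proper nodal curve \emph{ordinary} if Frobenius is bijective on $H^1(\cO)$ over an algebraic closure. Let $\cT$ be the stack over $\mathbb F_p$ classifying a stable one-pointed curve $(C,e)$ of genus $g$, an \'etale $Q$-torsor $C_0\to C$ with connected ordinary geometric fibers, and a lift of $e$ to $C_0$. Pointed torsors have no automorphisms, and by proper base change they are parametrized by an algebraic space \'etale over the base. The conditions on $C_0$ are open. So $\cT\to\overline{\cM}_{g,1}$ is representable and \'etale. In particular $\cT$ is smooth, and smooth curves are dense in it.

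\emph{Step 2: a local system of groups.} Suppose $f_i\colon C_i\to\cT$ is a pointed family of connected ordinary nodal curves. By Artin--Schreier theory, $R^1f_{i*}(\Z/p)$ is locally constant. Let $C_{i+1}\to C_i$ be the universal pointed torsor under its dual. On geometric fibers this is the maximal elementary abelian \'etale $p$-cover.

The fibers of $C_{i+1}$ are again ordinary. Indeed, $H^2(-,\Z/p)$ vanishes on a geometric fiber of $C_i$, so its pro-$p$ fundamental group is free. By Schreier's formula, $\dim H^1(-,\Z/p)-1$ is multiplied by the degree of the cover, and the same is true of $\dim H^1(\cO)-1$.

Starting from $C_0$, we obtain a tower of pointed finite \'etale covers $C_i\to C$ that are Galois on geometric fibers. Their automorphism groups are finite \'etale over $\cT$ and form a local system $\cG$ of profinite groups, with a map to $Q$. The stalk $\cG_{\bar t}$ is the quotient of $\pi_1(C_{\bar t},e)$ obtained by replacing the kernel of the map to $Q$ with its maximal pro-$p$ quotient. The isomorphisms $\cG\to\Pi$ over $Q$ form a profinite \'etale $A$-torsor $\widetilde\cT$ over a union of components of $\cT$.

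\emph{Step 3: its monodromy contains $A_0$.} Let $P$ be the universal curve over $Z=\overline{\cM}_{0,2g+1}$, with sections $e,s_1,s_1',\dots,s_g,s_g'$. Gluing $s_i$ to $s_i'$ gives a family $C$ of stable pointed curves of genus $g$. For a basis $b=(b_1,\dots,b_g)$ of $\Sigma$, glue $P\times\Sigma$ by
\[
(s_i,\gamma)\sim(s_i',\gamma b_i).
\]
This is a $\Sigma$-torsor over $C$, pointed by $(e,1)$. It identifies the fundamental group of each geometric fiber of $C$ with $\widehat\Sigma$. All finite \'etale covers of these fibers have only rational components, so they are ordinary. Thus $b$ defines a morphism $\xi_b\colon Z\to\widetilde\cT$.

If $b'$ is obtained from $b$ by permuting or inverting entries, relabeling the sections shows that $\xi_b$ and $\xi_{b'}$ have the same image. We claim that the images also meet when
\[
b'=(b_1b_2^{-1},\,b_2^{-1},\,b_3,\dots,b_g).
\]
Take a fiber of $P$ with two components $P',P''$ meeting at a node $\nu$, where $P''$ carries only the marked points $s_1',s_2'$. After gluing, three nodes $\nu,\nu_1,\nu_2$ join $P'$ to $P''$, and the torsor is glued along them by $1,b_1,b_2$. Change its trivialization over $P''$ by right multiplication by $b_2^{-1}$. The gluing elements become $b_2^{-1},b_1b_2^{-1},1$. Separating the branches at $\nu_1,\nu$ instead of $\nu_1,\nu_2$ now exhibits the same pointed torsor as a point in the image of $\xi_{b'}$. This proves the claim.

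By Nielsen's theorem, these moves connect any two bases. Since $Z$ is connected, all the $\xi_b$ land in one connected component of $\widetilde\cT$. For $\alpha\in\Aut(\Sigma)$ with $\kappa\alpha=\kappa$ we have $\xi_{\alpha(b)}=\alpha\cdot\xi_b$. So the stabilizer of that component contains $A_0$. This stabilizer is the image of the monodromy representation $\pi_1(\cT')\to A$, where $\cT'$ is the corresponding component of $\cT$.

\emph{Step 4: Chebotarev.} A general pointed curve of genus $g$ has no nontrivial automorphism. So $\cT'$ has a dense open $T$ that is a smooth scheme of finite type over which $C$ is smooth. Since $\cT'$ is normal, $\pi_1(T)\to\pi_1(\cT')$ is surjective. By the Chebotarev density theorem, there are a closed point $t\in T$ and an isomorphism $\cG_{\bar t}\cong\Pi$ under which the Frobenius of $t$ acts by some $\alpha\in\Omega$. The point $e$ gives a splitting $\pi_1(C_t)=\pi_1(C_{\bar t})\rtimes\widehat\Z$, and hence the required homomorphism.
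\end{proof}

Let $\widehat\Sigma_2\subset\widehat\Sigma$ be the free profinite group on $x_1,x_2$.

\begin{lem}\label{word}
Let $\sigma_1,\dots,\sigma_N\colon\widehat\Sigma_2\to\SL_2(\Z_p)$ be surjections, and let $\fg_j$ be $\mathfrak{sl}_2(\Qp)$ with the action $\Ad\sigma_j$. There is $u\in\bigcap_j\ker\sigma_j$ such that, for every $j$, the evaluation map
\[
Z^1(\widehat\Sigma_2,\fg_j)\to\fg_j,\qquad\zeta\mapsto\zeta(u),
\]
on continuous cocycles is surjective.
\end{lem}
\begin{proof}
Put $J=\bigcap_j\ker\sigma_j$ and $H_j=H^1(\widehat\Sigma_2,\fg_j)$. Then $\dim H_j=6-3=3$. The group $\widehat\Sigma_2/J$ is a compact $p$-adic Lie group. Its Lie algebra embeds in $\mathfrak{sl}_2^N$ and surjects onto each factor, so it is semisimple. By Whitehead's lemma and Lazard's comparison theorem \cite[V.2.4.10]{Laz65}, $H^1(\widehat\Sigma_2/J,\fg_j)=0$. Hence the restriction map $H_j\to\Hom(J,\fg_j)$ is injective.

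Evaluation is an equivariant continuous homomorphism $J\to\Hom(H_j,\fg_j)=H_j^\vee\otimes\fg_j$. As $\fg_j$ is absolutely irreducible, the span of its image is $M\otimes\fg_j$ for a subspace $M\subset H_j^\vee$. The injectivity above forces $M=H_j^\vee$.

The image of $J$ in $\bigoplus_j\Hom(H_j,\fg_j)$ is a $\Z_p$-submodule, so it is Zariski dense in its span. Each of the $N$ determinant functions is a nonzero polynomial on that span. Choose $u\in J$ at which none of them vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonuniform}]
We may assume $n\geq2$. For $1\leq j\leq N$, put $t_j=1+jp^n$ and define $\sigma_j\colon\widehat\Sigma\to\SL_2(\Z_p)$ by
\[
\sigma_j(x_1)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\sigma_j(x_2)=\begin{pmatrix}1&0\\t_j&1\end{pmatrix},\qquad
\sigma_j(x_i)=1\quad(i\geq3).
\]
These are surjective on $\widehat\Sigma_2$ and have a common reduction $\kappa\colon\Sigma\to Q=\SL_2(\Z/p^n)$. They factor through the associated group $\Pi$. Take $u$ as in Lemma \ref{word}, put $y=ux_3$, and define $\alpha_0$ by
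\[
x_1\mapsto yx_1,\qquad x_2\mapsto y^{-1}x_2,\qquad x_3\mapsto y,\qquad x_i\mapsto x_i^{-1}\quad(i\geq4).
\]
If $u$ is replaced by a word in $x_1,x_2$ lying in $\ker\kappa$, these formulas define an automorphism of $\Sigma$ that preserves $\kappa$. Since $u$ is a limit of such words, $\alpha_0\in A_0$. Also $\sigma_j\circ\alpha_0=\sigma_j$, because $\sigma_j(y)=1$.

Fix $j$. For $\Xi=(\xi_1,\dots,\xi_g,\eta)\in\mathfrak{sl}_2(\Z_p)^{g+1}$, put $\sigma_\Xi(x_i)=\exp(p^n\xi_i)\sigma_j(x_i)$ and $h_\Xi=\exp(p^n\eta)$. Let $\mathcal A$ be the ring of restricted power series over $\Z_p$ in the coordinates of $\Xi$. We may view $\sigma_\Xi$ as a homomorphism $\Sigma\to\SL_2(\mathcal A)$. Modulo any power of $p$, the image of $\ker\kappa$ is finitely generated, nilpotent and of $p$-power exponent, so it is a finite $p$-group. Hence $\sigma_\Xi$ extends to a homomorphism $\Pi\to\SL_2(\mathcal A)$ that is continuous for the $p$-adic topology. For $\alpha\in A$, set
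\[
\Psi_\alpha(\Xi)=\Big(p^{-n}\log\big(\sigma_\Xi(\alpha(x_i))\,h_\Xi\,\sigma_\Xi(x_i)^{-1}\,h_\Xi^{-1}\big)\Big)_{1\leq i\leq g}\in\mathfrak{sl}_2(\mathcal A)^g.
\]
The argument of the logarithm is $1$ modulo $p^n$, because $\kappa\alpha=\kappa$. The tuple $\Psi_\alpha$ depends continuously on $\alpha$ for the Gauss norm. It vanishes at $\Xi$ exactly when $\sigma_\Xi\circ\alpha=h_\Xi\sigma_\Xi h_\Xi^{-1}$.

We have $\Psi_{\alpha_0}(0)=0$, and we claim that the differential of $\Psi_{\alpha_0}$ at $0$ is surjective over $\Qp$. Let $\zeta$ be the cocycle for $\Ad\sigma_j$ with $\zeta(x_i)=\xi_i$, and put $T_i=\Ad\sigma_j(x_i)-1$. The $i$-th component of the differential is $\zeta(\alpha_0(x_i))-\zeta(x_i)+T_i\eta$. So the differential is
\[
\big(\zeta(u)+\xi_3+T_1\eta,\ \ -\zeta(u)-\xi_3+T_2\eta,\ \ \zeta(u),\ \ -2\xi_4,\ \dots,\ -2\xi_g\big).
\]
By Lemma \ref{word}, the third component can be prescribed by choosing $\xi_1,\xi_2$. The sum of the first two is $(T_1+T_2)\eta$. In the standard basis of $\mathfrak{sl}_2$,
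\[
T_1+T_2=\begin{pmatrix}0&-2&-1\\-t_j&0&1\\-t_j^2&2t_j&0\end{pmatrix},
\]
which has determinant $4t_j^2\neq0$. So this sum can be prescribed by choosing $\eta$. The first component is then prescribed by choosing $\xi_3$, and the remaining ones by choosing $\xi_4,\dots,\xi_g$. This proves the claim.

By Hensel's lemma, for every $\delta>0$ and all $\alpha$ sufficiently close to $\alpha_0$, the map $\Psi_\alpha$ has a zero with $\|\Xi\|<\delta$. We apply this for each $j$, and note that the traces $\tr\sigma_j(x_1x_2)=2+t_j$ are distinct. We obtain an open neighborhood $\Omega$ of $\alpha_0$ with the following property. For each $\alpha\in\Omega$ there are $\sigma_j'\colon\Pi\to\SL_2(\Z_p)$ and $h_j\in\SL_2(\Z_p)$ with
\[
\sigma_j'\circ\alpha=h_j\sigma_j'h_j^{-1},\qquad\sigma_j'\equiv\kappa,\quad h_j\equiv1\pmod{p^n},
\]
and with distinct traces $\tr\sigma_j'(x_1x_2)$. Sending $1\in\widehat\Z$ to $h_j$ extends $\sigma_j'$ to $\Pi\rtimes_\alpha\widehat\Z$. These $N$ extensions agree modulo $p^n$.

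Take $C/k$ and $\alpha\in\Omega$ from Lemma \ref{monodromy}. Put $K=W(k)[1/p]$, and let $X/\cO_K$ be any smooth projective lift of $C$. Let $\rho_j$ be the composite
\[
\pi_1(X_K)\to\pi_1(X)=\pi_1(C)\to\Pi\rtimes_\alpha\widehat\Z\to\SL_2(\Z_p).
\]
It extends to a local system on $X$, so it is crystalline: it corresponds to a unit-root $F$-crystal with the trivial filtration. The specialization map $\pi_1(X_{\bar K})\to\pi_1(C_{\bar k})$ is surjective, so (1) holds and the geometric restrictions are pairwise non-isomorphic. They are absolutely irreducible because $\SL_2(\mathbb F_p)$ acts absolutely irreducibly on $\mathbb F_p^2$.
\end{proof}

\section{Finiteness fails for bad reduction and for de Rham local systems}

\begin{thm}\label{bad}
Let $Y$ be a smooth projective geometrically connected curve of genus $g\geq2$ over a finite extension $K$ of $\Qp$.
\begin{enumerate}
\item Suppose that $Y$ does not have potentially good reduction. Then, for some finite $L/K$, there are infinitely many representations $\pi_1(Y_L)\to\SL_2(\Qp)$ that are crystalline at every closed point, geometrically absolutely irreducible, and geometrically pairwise non-isomorphic.
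\item For any $Y$, there is a finite $L/K$ such that $Y_L$ carries infinitely many de Rham $\Qp$-local systems of rank $2p^{2g}$ that are geometrically semisimple and geometrically pairwise non-isomorphic.
\end{enumerate}
\end{thm}

For Mumford curves, (1) amounts to the classical fact that representations of the Schottky group move in families. The use of $p$-covers to produce bad reduction in (2) is familiar from the work of Raynaud, Mochizuki and Tamagawa.

\begin{proof}
(1) Choose $L$ so that $Y_L$ has a stable model $\mathcal Y$. Its special fiber $C$ is singular. The group $\pi_1(C_{\bar k})$ is the free profinite product of the fundamental groups of the normalized components and of $b$ copies of $\widehat\Z$, where $b$ is the first Betti number of the dual graph. At least two of these factors are nontrivial. For $b\geq1$ this follows from $g\geq2$. For $b=0$ the dual graph is a tree with at least two leaves, and these have positive genus by stability.

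Choose $\ell\in\{3,4\}$ prime to $p$. Each nontrivial factor surjects onto $\Z/\ell$, so $\pi_1(C_{\bar k})$ surjects onto the free profinite product $H$ of two copies of $\Z/\ell$. The corresponding $H$-torsor is glued from torsors on the normalized components, each of which is trivial or induced from a $\Z/\ell$-torsor. Enlarge $L$ so that the components, the points above the nodes, and these $\Z/\ell$-torsors are defined over $k_L$, and so that the torsors split at those points. Then the gluing is defined over $k_L$. We obtain a map $\pi_1(\mathcal Y)=\pi_1(C)\to H$. It is surjective on $\pi_1(Y_{\bar K})$ by \cite[X.2.4]{SGA1}.

Let $\tau=-1$ if $\ell=3$ and $\tau=0$ if $\ell=4$. For an integer $t\geq1$, send the two generators of $H$ to the following matrices of order $\ell$:
\[
a=\begin{pmatrix}0&-1\\1&\tau\end{pmatrix},\qquad
a_t=\begin{pmatrix}1&t\\0&1\end{pmatrix}a\begin{pmatrix}1&-t\\0&1\end{pmatrix}.
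\]
We have $\tr(a^{-1}a_t)=2+t^2$, so the resulting representations $H\to\SL_2(\Z_p)$ are pairwise non-isomorphic over $\Qp$. If $a$ and $a_t$ had a common eigenvector, this trace would be a sum of two roots of unity, which is impossible. So the representations are absolutely irreducible. The local systems extend to the proper scheme $\mathcal Y$. They are therefore unramified, and hence crystalline, at every closed point of $Y_L$.

(2) After enlarging the base field, let $Y'\to Y$ be a geometrically connected \'etale Galois cover with group $G=(\Z/p)^{2g}$. We claim that $Y'$ does not have potentially good reduction.

Otherwise, after a further extension, $G$ acts on a smooth proper model $\mathcal Y'$. The action on the special fiber is faithful, since the automorphism scheme is unramified \cite[Theorem 1.11]{DM69}. The fixed locus of a nontrivial element of $G$ is a pullback of the diagonal, so it is locally defined by one equation. It misses the generic fiber and does not contain the special fiber, so it is empty. Thus $G$ acts freely on the special fiber, and the quotient has genus $g$ by the Riemann--Hurwitz formula. But a curve of genus $g$ in characteristic $p$ has $p$-rank at most $g$. This proves the claim.

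Apply (1) to $Y'$ and push the resulting local systems forward to $Y_L$. The stalks of the direct images at closed points are potentially unramified, so the direct images are de Rham. They are geometrically semisimple, being induced from irreducible representations of a subgroup of finite index. Each of the original local systems is a constituent of the pullback of its direct image. Hence only finitely many of them can have geometrically isomorphic direct images.
\end{proof}

\begin{rmk}
On a smooth proper model, a local system that is crystalline at every closed point is crystalline \cite[Theorem 1.1]{GY24}. So Theorem \ref{main} gives the converse of Theorem \ref{bad}(1): the curve $Y$ has potentially good reduction if and only if no such infinite family exists.
\end{rmk}

\end{document}
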